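# The Low-Temperature Expansion of Singular Statistical Models and Its Breakdown by Rare Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

Balasubramanian expanded the Bayesian evidence of a model family in powers of $1/N$ about a nondegenerate saddlepoint. For singular families, Watanabe's theory gives the free energy down to its constant term. We carry the singular expansion to all orders and determine how far it can be averaged over samples. The averaged series holds up to an order $\gamma$, computed from the directions in which the family approaches the true distribution. If $\gamma=\infty$, it holds to all orders. If $\gamma$ is finite, then under a non-resonance condition the next term has exact order $\gamma$. This term comes from rare samples, and its exponent can be irrational. A mixture of two coins, for example, has a mean free energy containing the term $(\ln N)^{-\sqrt3+o(1)}$. Under Jeffreys' prior, a term $N^{-\gamma+o(1)}$ occurs for every irrational $\gamma>1/2$.

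## 1. Introduction

Many systems that learn from data have more parameters than the data require. A mixture may have a spare component, and a network may have a silent unit. The best parameters then form a set with singularities, and the likelihood has no Gaussian peak. Bayesian inference still penalizes complexity in such systems, but the penalty is harder to compute.

Balasubramanian [1] treated the evidence as a disordered partition function at temperature $1/N$. He obtained a systematic series for its logarithm, extending the Gaussian approximation of [2], and defined a data-averaged counterpart called the razor. Both series assume a nondegenerate saddlepoint. Watanabe [3] removed this assumption for the leading terms. He showed that the free energy is
$$\lambda\ln N-(m-1)\ln\ln N$$
plus a term that converges in law and in mean. Complete series are known for deterministic integrals such as the razor [4, 5]. The leading term of the random integral is revisited non-asymptotically in [6].

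The closest higher-order result we know is due to Kariya [7]. He computes $1/\ln N$ corrections to expected posterior variances in two-component mixtures, and secures integrability by requiring the sine of a certain angle to be below $1/2$. We also recall announced work of Gerraty and Murfet on fixed-sample expansions over the exceptional divisor, which we have not been able to consult. We therefore claim no novelty for the mere existence of a fixed-sample series.

The first contribution of this paper is a bound on every coefficient and remainder of that series which identifies its true expansion parameter (Theorem 1). This parameter is random and can have a heavy tail.

The second and main contribution concerns the mean free energy of a general singular family. We expand it up to an explicit order $\gamma$ and prove that, away from resonances, the series fails at exactly that order (Theorem 2). The expansion of the razor involves only rational exponents, so it misses the term responsible.

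Finally, we show that $\gamma$ governs the probability that the posterior leaves the phase favoured by Occam's razor (Theorem 3). Transitions of this kind were anticipated in [1].

The mechanism has precedents in physics. Rare disorder produces Griffiths singularities [8], and diverging moments end the regular expansion of certain Lyapunov exponents at a non-integer order [9, 10].

## 2. Singular Inference and Statistical Mechanics

Let $e_1,\dots,e_N$ be independent draws from a density $t$. Consider a family $\Pr(x|\theta)$, $\theta\in\Theta\subset\mathbb R^d$, with prior $w$. Let $\theta^*$ minimize $D(t\|\theta)$. We do not require $t$ to belong to the family. Put
$$
f(x,\theta)=\ln\frac{\Pr(x|\theta^*)}{\Pr(x|\theta)},\qquad K(\theta)=\mathbb E f(e_1,\theta),\qquad F_N=-\ln\int e^{-\sum_i f(e_i,\theta)}\,dw .
$$
The negative log evidence studied in [1] is $F_N-\sum_i\ln\Pr(e_i|\theta^*)$. We make three assumptions of the kind used in [3].

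1. The set $\Theta$ is compact, is the closure of its interior, and is defined by finitely many analytic inequalities (unions are allowed). The prior density is a positive smooth function times a nonnegative rational power of $|w_1|$, with $w_1$ analytic. Neither $K$ nor $w_1$ vanishes on an open set.
2. The function $f(x,\cdot)$ extends holomorphically to a fixed complex neighbourhood of $\Theta$, on which $\sup_\theta|f(e_1,\theta)|$ has all moments.
3. There is a constant $c$ with $\mathbb E f^2\le cK$ on $\Theta$.

Jeffreys' prior is covered when the determinant of the Fisher information is analytic and vanishes on no open set.

### 2.1 The Resolved Phase Space

Apply Hironaka's theorem [11] to the product of $K$, $w_1$ and the functions defining $\Theta$. Cut the resulting manifold along its normal crossing divisor and keep the pieces lying over $\Theta$. This gives a compact manifold with corners $M$, identified with $\Theta$ up to null sets. Each $p\in M$ has coordinates $u$, centred at $p$, in which
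$$
K=u^{2k}K_0(u),\qquad dw=u^{h}\varphi(u)\,du. \tag{1}
$$
Here $K_0$ and $\varphi$ are smooth and positive, the $k_j$ are nonnegative integers, and the $h_j>-1$ are rational. Only boundary coordinates $u_j\ge0$ carry nonzero exponents.

Assumption 3 forces the Taylor coefficients of $f$ in $u_j$ of order below $k_j$ to vanish almost surely. Hence $u^k$ divides $f$. By Cauchy's estimates,
$$
y_u(x)=\frac{K(u)-f(x,u)}{\sqrt{K(u)}}
$$
is smooth on $M$, and each of its $C^n$ norms has all moments. This is Watanabe's standard form [3], and it is all that we use below.

The data enter through the field $\xi_N(u)=N^{-1/2}\sum_i y_u(e_i)$. Indeed $F_N=F_N[\xi_N]$, where
$$
F_N[\xi]=-\ln Z_N[\xi],\qquad Z_N[\xi]=\int_M e^{-NK+\sqrt{NK}\,\xi}\,dw. \tag{2}
$$
The razor of [1] is $e^{-ND(t\|\theta^*)}Z_N[0]$. We write $Z_N^\psi$ for the integral in (2) with a smooth weight $\psi$ inserted, and $\langle\psi\rangle=Z_N^\psi/Z_N$ for the posterior mean.

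### 2.2 Phases and Their Gaps

At a zero $p$ of $K$, consider the ratios $(h_j+1)/2k_j$ with $k_j>0$. Let $\lambda(p)$ be their minimum and $m(p)$ the number attaining it. Set
$$
\lambda=\min_p\lambda(p),\qquad m=\max\{m(p):\lambda(p)=\lambda\},\qquad b_N=N^{-\lambda}(\ln N)^{m-1}.
$$
Let $Q_0$ be a common denominator of all these ratios and all the numbers $1/2k_j$. It is even. The small parameter $\varepsilon$ and a nested family of compact sets $M_r$ are defined as follows.

| | $\varepsilon$ | $Q$ | $M_r$ |
|---|---|---|---|
| $m=1$ | $1/N$ | $Q_0$ | $\{p:\lambda(p)\le\lambda+r\}$ |
| $m\ge2$ | $1/\ln N$ | $1$ | $\{p:\lambda(p)=\lambda,\ m(p)\ge m-r\}$ |

The *gap* $r$ runs over $\mathcal R=\{0,1/Q,2/Q,\dots\}$. The set $M_0$ is the leading phase, and a point of $M_r$ costs at most a factor $\varepsilon^r$ in prior volume. For real $\xi$, put
$$
q_r(\xi)=\tfrac14\max_{M_r}\xi_+^2,\qquad \Delta_r=q_r-q_0,\qquad W=\max_{r>0}\frac{\Delta_r}{r}.
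$$
For $v\in L^2(t)$, let $\xi_v(u)=\mathbb E[v(e_1)y_u(e_1)]$. The central quantities of this paper are
$$
\kappa_r=\sup_{\|v\|_t\le1}2\Delta_r(\xi_v),\qquad \gamma=\min_{r>0}\frac r{\kappa_r}\in(0,\infty]. \tag{3}
$$
Since $M_r$ is eventually constant in $r$, the extrema over $r$ are attained.

## 3. Asymptotic Analysis for a Fixed Sample

Write $|\xi|_1$ for the $C^1$ norm on $M$, and $\|\xi\|\ge|\xi|_1$ for a Hilbert–Sobolev norm of sufficiently high index. The symbol $\Lambda$ stands for a function
$$
\Lambda=C\,\varepsilon^{-\eta}\,e^{\eta|\xi|_1^2}\,(1+\|\xi\|)^C,\qquad C\ge1 .
$$
A bound containing $\Lambda$ is asserted for every $\eta>0$. The constant $C$ and the Sobolev index may depend on $\eta$ and on the orders of expansion and differentiation, but not on $\xi$ or $N\ge3$. Products and fixed powers of such factors are again of this form.

We need three estimates, which are proved in Appendix A.

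**Lemma 1.** *For complex $\xi$ and positive $\nu\notin Q_0^{-1}\mathbb Z$,*
$$
Z_N^\psi[\xi]=\sum_{\lambda\le\mu<\nu}\ \sum_{i<d}N^{-\mu}(\ln N)^iA^\psi_{\mu i}[\xi]+O\!\left(N^{-\nu}(1+\|\xi\|)^Ce^{|\xi|_1^2/4}\right),
$$
*where $\mu\in Q_0^{-1}\mathbb Z$. The coefficients are linear in $\psi$ and entire in $\xi$, and*
$$
|A^\psi_{\mu i}[\xi]|\le C(1+\|\xi\|)^C\max_p e^{(\operatorname{Re}\xi(p))_+^2/4}.
$$
*The maximum is over those points of $\operatorname{supp}\psi$ at which at least $i+1$ ratios are $\le\mu$. If there are none, the coefficient vanishes. For real $\xi$, the leading coefficient $A=A^1_{\lambda,m-1}$ satisfies $e^{q_0}/\Lambda\le A\le\Lambda e^{q_0}$.*

**Lemma 2.** *For real $\xi$, $|\ln(Z_N[\xi]/b_N)|\le C(1+|\xi|_1^2)$. There is $\delta_0>0$ such that, for $0\le\psi\le1$ and complex $\zeta$ with $\|\zeta\|\le\delta_0/(1+|\xi|_1)$,*
$$
|Z_N^\psi[\xi+\zeta]-Z_N^\psi[\xi]|\le\tfrac12Z_N[\xi].
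$$
*The same bounds, with $\psi=1$, hold for $A$ in place of $Z_N/b_N$.*

**Lemma 3.** *Let $L=\ln(1/\varepsilon)$. Suppose that $p\in M_r$, $\psi\ge0$, $\psi(p)>0$ and $\xi_v(p)>0$. For every $\delta>0$ there is $\rho>0$ such that, for large $N$, the condition $|\xi/\sqrt L-\xi_v|_1<\rho$ implies*
$$
Z_N^\psi[\xi]\ge b_N\,\varepsilon^{\,r-\xi_v(p)^2/4+\delta}.
$$

Divide the expansion of Lemma 1 by $b_NA$ and truncate it at a large order $s'\in\mathcal R$:
$$
\frac{Z_N^\psi}{b_NA}=\frac{A^\psi_{\lambda,m-1}}{A}+\sum_{0<r<s'}\varepsilon^rB_r^\psi+R^\psi. \tag{4}
$$
If $m=1$, then $B_r^\psi=\sum_i(\ln N)^iA^\psi_{\lambda+r,i}/A$. If $m\ge2$, then $B^\psi_r=A^\psi_{\lambda,m-1-r}/A$, which is zero for $r\ge m$, and the terms with $\mu>\lambda$ go into $R^\psi$. In both cases,
$$
|B_r^\psi|\le\Lambda\exp\Big(\tfrac14\max_{M_r\cap\operatorname{supp}\psi}\xi_+^2-q_0\Big)\le\Lambda e^{rW}. \tag{5}
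$$
The remainder obeys $|R^\psi|\le\Lambda\varepsilon^{s'}e^{|\xi|_1^2/4}$. Taking $s'\ge1/\eta$ turns this into $|R^\psi|\le(\Lambda\varepsilon)^{s'}$, so we count $R^\psi$ as a term of order $s'$. Every term of order $r>0$ in (4) is then bounded by $\tau^r$, where
$$
\tau=\Lambda\,\varepsilon\,e^{W(\xi)}.
$$
Define $c_0=-\ln A$, and define $c_r$ for $r>0$ by the formal identity
$$
\sum_{r>0}\varepsilon^rc_r=-\ln\Big(1+\sum_{r>0}\varepsilon^rB_r^1\Big).
$$
The $c_r$ are polynomials in $\ln N$ if $m=1$, and do not depend on $N$ if $m\ge2$.

**Theorem 1.** *For every $s>0$, every real $\xi$ and every order $j\ge0$ of Fréchet derivative,*
$$
\|D^jc_r[\xi]\|\le\Lambda e^{rW(\xi)},\qquad
\Big\|D^j\Big(F_N[\xi]+\ln b_N-\sum_{r<s}\varepsilon^rc_r[\xi]\Big)\Big\|\le\Lambda\big(\varepsilon e^{W(\xi)}\big)^s .
$$
*In particular, for every $s$ and every $\eta>0$,*
$$
F_N=\lambda\ln N-(m-1)\ln\ln N+\sum_{r<s}\varepsilon^rc_r[\xi_N]+O_P(\varepsilon^{s-\eta}).
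$$

*Proof.* Work on the complex ball of Lemma 2. There $|A[\xi+\zeta]|\ge A[\xi]/2$, and the exponents in Lemma 1 change by $O(1)$. So the bounds above hold throughout the ball, with $W$ evaluated at its centre. Each $c_r$ with $r>0$ is a finite sum of products of $B$'s of total order $r$, which gives its bound. Lemma 2 bounds $c_0$.

Take $s'>s$ and fix a small constant $c>0$. If $\tau\le c$, the series for the logarithm of (4) converges absolutely, and its terms of order at least $s$ sum to $O(\tau^s)$. If $\tau>c$, each term of order $0<r<s$ is $O(\tau^r)=O(\tau^s)$. In that case the logarithm itself is $O(1+|\xi|_1^2)$ by Lemma 2, so it is at most $\Lambda\tau^s$.

Cauchy's estimates on the ball now bound the derivatives, at the cost of a power of $1+|\xi|_1$. The last assertion follows because $\|\xi_N\|$ has bounded moments. ∎

### 3.1 Meaning of the Expansion

The true expansion parameter is $\varepsilon e^W$. A phase of gap $r$ loses a factor $\varepsilon^r$ in volume, but can gain $e^{\Delta_r}$ by fitting the noise better than the leading phase does. At a unique nondegenerate interior saddlepoint, polar coordinates give $M_r=M_0$ and hence $W=0$. Theorem 1 is then the series of [1], re-expanded about $\theta^*$.

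The exponent $\gamma$ depends only on the sets of directions $\mathcal Y_r=\{y_u:u\in M_r\}\subset L^2(t)$. These do not depend on the resolution. Indeed, $y\in\mathcal Y_r$ exactly when, for every $\rho>0$, the set
$$
\{\theta:\ 0<K\le1/N,\ \|y_\theta-y\|_t<\rho\}
$$
has prior mass at least a constant times $b_N\varepsilon^r$ for large $N$. One implication is (13) below. The other is Lemma 1 at $\xi=0$, with $\psi$ vanishing near $M_r$.

Suppose now that $\|y_u\|_t^2=2$ on $\{K=0\}$. This holds when $t$ is in the family, the supports agree and $f$ is bounded, because then $K=\mathbb E(f+e^{-f}-1)=\frac12\mathbb Ef^2+O(K^{3/2})$. Writing $\hat y=y/\sqrt2$, we have
$$
2\Delta_r(\xi_v)=\max_{\mathcal Y_r}(v\cdot\hat y)_+^2-\max_{\mathcal Y_0}(v\cdot\hat y)_+^2 .
$$
Choosing $v=\hat y$ shows that $\gamma=\infty$ exactly when $\mathcal Y_r=\mathcal Y_0$ for all $r$. If the cone over $\mathcal Y_0$ is convex, then
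$$
\kappa_r=\sin\delta_r,\qquad \delta_r=\min\Big\{\frac\pi2,\ \max_{y\in\mathcal Y_r}\angle(y,\mathcal Y_0)\Big\}. \tag{6}
$$

To prove (6), let $\hat y$ make an angle $0<\delta<\pi/2$ with its nearest leading direction $\hat y_0$, and let $v$ be a unit vector. If $v\cdot\hat y_0\ge0$, then $(v\cdot\hat y)_+^2-(v\cdot\hat y_0)^2\le\sin\delta$, which is the norm of the difference of the two rank-one projections. If $v\cdot\hat y_0<0$, then $(v\cdot\hat y)_+^2\le\sin^2\delta$.

For the converse, write $\hat y=\hat y_0\cos\delta+\hat n\sin\delta$. By convexity, $\hat n$ has nonpositive inner product with the whole cone. The vector $v=\hat y_0\cos\alpha+\hat n\sin\alpha$, with $\alpha=\pi/4+\delta/2$, attains $\cos^2(\alpha-\delta)-\cos^2\alpha=\sin\delta$. Finally, if $\delta\ge\pi/2$, then $v=\hat y$ attains the trivial upper bound $1$.

## 4. The Mean Free Energy and the Razor

Let $G$ be the centred Gaussian field with the covariance of $y_u(e_1)$. We use Schilder's large deviation theorem for Gaussian measures [12, §3.4] in two forms. First, let $\Phi\ge0$ be continuous and positively homogeneous of degree two. Then, as $a\to\infty$,
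$$
\Pr(\Phi(G)\ge a)\le e^{-(\gamma(\Phi)-o(1))a},\qquad \gamma(\Phi)^{-1}=2\sup_{\|v\|_t\le1}\Phi(\xi_v).
$$
If $\gamma(\Phi)=\infty$, the bound holds with every finite rate. Note that $\gamma(W)=\gamma$. Fernique's theorem and Hölder's inequality then give, for small $\eta$,
$$
\mathbb E\big[\Lambda e^{s\Phi(G)}\big]=O(\varepsilon^{-\eta})\qquad(s<\gamma(\Phi)). \tag{7}
$$
Second, for fixed $v$ and $\rho>0$,
$$
\Pr\big(\|G/\sqrt L-\xi_v\|<\rho\big)\ge\varepsilon^{\|v\|_t^2/2+o(1)}. \tag{8}
$$

**Theorem 2.** *There are deterministic coefficients $\bar c_r$, for $r\in\mathcal R$ with $r<\gamma$, for which the following hold. They are polynomials in $\ln N$ if $m=1$ and constants if $m\ge2$.*

*(a) If $\gamma=\infty$, then $\mathbb EF_N+\ln b_N\sim\sum_r\varepsilon^r\bar c_r$ to all orders. If $\gamma<\infty$, then*
$$
\mathbb EF_N=\lambda\ln N-(m-1)\ln\ln N+\sum_{r<\gamma}\varepsilon^r\bar c_r+\mathcal E_N,
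$$
*with $\mathcal E_N=O(\varepsilon^{\gamma-\eta})$ for every $\eta>0$.*

*(b) Suppose that $\gamma<\infty$, that $\gamma\notin\mathcal R$, and that the minimum in (3) is attained at a single gap $r_*$. Put $n=\lfloor\gamma/r_*\rfloor$. Then*
$$
\mathcal E_N=(-1)^{n+1}\,\varepsilon^{\gamma+o(1)}.
$$

When $m=2$ we have $M_r=M_1$ for all $r\ge1$. In that case (b) applies whenever $\gamma=1/\kappa_1$ is finite and not an integer.

### 4.1 The Regular Series

By Lemma 2 and Cauchy's estimates, $F_N[\xi]+\ln b_N$ and all its derivatives are polynomially bounded in $\xi$, uniformly in $N$. The Edgeworth expansion of Appendix B therefore gives
$$
\mathbb EF_N=\sum_{j<J}N^{-j/2}\,\mathbb E\,(P_jF_N)[G]+O(N^{-J/2}) \tag{9}
$$
for every $J$. Here $P_0$ is the identity, and the other $P_j$ are fixed differential operators that annihilate constants.

Insert Theorem 1 into each term of (9), with $s<\gamma$. By (7), the quantities $P_jc_r[G]$ are integrable for $r<\gamma$, and the $j$th remainder has mean $O(N^{-j/2}\varepsilon^{s-\eta})$. Collecting orders proves (a), with
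$$
\bar c_r=\sum_{j\le2r}\mathbb E\,P_jc_{r-j/2}[G]\quad(m=1),\qquad\qquad \bar c_r=\mathbb E\,c_r[G]\quad(m\ge2).
$$

Suppose that $\gamma\notin\mathcal R$, and let $\gamma_+$ be the next element of $\mathcal R$ above $\gamma$. The terms discarded in collecting orders then have order at least $\gamma_+$. The remainders with $j\ge1$ carry an extra factor $N^{-1/2}$. Hence, for some $\delta>0$,
$$
\mathcal E_N=-\mathbb E\,\mathcal T[G]+O(\varepsilon^{\gamma+\delta}),\qquad
\mathcal T=\ln\frac{Z_N}{b_NA}+\sum_{0<r<\gamma}\varepsilon^rc_r. \tag{10}
$$

### 4.2 The Anomalous Term

We prove (b) by showing that $\mathcal T$ is essentially the Taylor remainder of $\ln(1+X)$ for one nonnegative variable $X$. That remainder has a fixed sign, so no cancellation occurs in the average.

**Isolating the critical phase.** Choose a smooth $\psi$ with $0\le\psi\le1$, equal to $1$ near $M_{r_*-1/Q}$ and supported within distance $\rho$ of that set. Put
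$$
\Delta^\psi=\tfrac14\max_{M_{r_*}\cap\operatorname{supp}\psi}\xi_+^2-q_0,\qquad
W_\flat=\max\Big\{\frac{\Delta^\psi}{r_*},\ \max_{r\ne0,r_*}\frac{\Delta_r}{r}\Big\}\le W .
$$
For $\|v\|_t\le1$ we have $2\Delta^\psi(\xi_v)\le(r_*-1/Q)/\gamma+O(\rho)$. Together with the uniqueness of $r_*$, this shows that $\gamma_\flat:=\gamma(W_\flat)>\gamma$ once $\rho$ is small. Fix such a $\psi$, and set $\tau_\flat=\Lambda\varepsilon e^{W_\flat}\le\tau$. Write (4) as
$$
\frac{Z_N}{b_NA}=1+X+Y,\qquad X=\varepsilon^{r_*}B_{r_*}^{1-\psi}.
$$
By (5), $|X|\le\tau^{r_*}$, and every term of order $r$ in $Y$ is bounded by $\tau_\flat^{\,r}$.

The expansion of $Z_N^{1-\psi}$ begins at order $r_*$. So, for a small constant $c$,
$$
0\le\frac{Z_N^{1-\psi}}{b_NA}=X+O(\tau_\flat^{\,r_*})\qquad\text{when }\tau_\flat\le c. \tag{11}
$$
In particular, the negative part of $X$ is then $O(\tau_\flat^{\,r_*})$.

**Reduction to one variable.** Let $T_n$ be the Taylor polynomial of $\ln(1+X)$ of degree $n$, and put
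$$
H_n(X)=\ln(1+X)-T_n(X)=(-1)^n\int_0^X\frac{a^n}{1+a}\,da .
$$
Let $\beta=\min\{1/Q,\ \gamma-nr_*\}>0$. We claim that, for $\gamma<s\le\gamma_+$,
$$
|\mathcal T-H_n(X_+)|\le\Lambda\,\tau^{s-\beta}\tau_\flat^{\,\beta}. \tag{12}
$$
The terms subtracted from $\ln(1+X+Y)$ in $\mathcal T$ are $T_n(X)$ and the mixed monomials of order below $\gamma$. Here *mixed* means containing a factor from $Y$. A mixed monomial of order $r$ is $O(\tau^{r-\beta}\tau_\flat^\beta)$. There are three cases.

1. Suppose $\tau\le c$. The logarithmic series converges absolutely, and $\mathcal T-H_n(X)$ is the sum of the mixed monomials of order at least $\gamma_+$. This sum obeys (12). If $X<0$, then (11) gives $|H_n(X)|\le C\tau_\flat^{(n+1)r_*}\le C\tau_\flat^{\,s}$.
2. Suppose $\tau>c\ge\tau_\flat$. Then $|Y|+X_-=O(\tau_\flat^\beta)$ is small. Both $\ln(1+X+Y)-\ln(1+X_+)$ and $T_n(X)-T_n(X_+)$ are therefore $O(\tau_\flat^\beta)$. These terms and the subtracted mixed monomials obey (12), because $\tau>c$.
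3. Suppose $\tau_\flat>c$. Lemma 2 gives $|\ln(1+X+Y)|\le\Lambda$. The terms $\ln(1+X_+)$, $T_n(X)$ and $T_n(X_+)$ are $O(\tau^{s-\beta})$, since $nr_*<s-\beta$. The subtracted mixed monomials obey (12) as before.

This proves the claim. Choose $s>\gamma$ so close to $\gamma$ that
$$
\frac{s-\beta}{\gamma}+\frac{\beta}{\gamma_\flat}<1 .
$$
By Hölder's inequality and (7), the right side of (12) has mean $O(\varepsilon^{s-\eta})$ at $\xi=G$. Thus (10) becomes
$$
\mathcal E_N=(-1)^{n+1}\,\mathbb E|H_n(X_+)|+O(\varepsilon^{\gamma+\delta})
$$
for some $\delta>0$. Part (a) supplies the upper bound. Since $|H_n|$ is increasing on $[0,\infty)$, it remains to show that $\Pr(X\ge1)\ge\varepsilon^{\gamma+o(1)}$.

**The rare samples.** Choose $v$ with $W(\xi_v)>1$ and with $\|v\|_t^2/2$ below $\gamma_\flat$ and arbitrarily close to $\gamma$. Then $W_\flat(\xi_v)<1$, so
$$
\Delta_{r_*}(\xi_v)>r_*>\Delta^\psi(\xi_v).
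$$
The maximum of $\xi_v$ on $M_{r_*}$ is therefore positive and is attained outside $\operatorname{supp}\psi$.

Consider the event in (8), with its radius and $\eta$ small. On this event $\Lambda\le\varepsilon^{-O(\eta)}$ and $\tau_\flat\to0$. Lemma 3 and the bound $A\le\Lambda e^{q_0}$ give
$$
\frac{Z_N^{1-\psi}}{b_NA}\ge\varepsilon^{\,r_*-\Delta_{r_*}(\xi_v)+\delta'}\longrightarrow\infty,
$$
where $\delta'>0$ is as small as we wish. By (11), $X\ge1$ on this event for large $N$. The bound (8) completes the proof of Theorem 2. ∎

### 4.3 Transitions Between Phases

The exponent $\gamma$ has a direct meaning even when the hypotheses of (b) fail.

**Theorem 3.** *Let $\gamma<\infty$. There is a neighbourhood $\mathcal U$ of $M_0$ with the following property. If $\psi$ is smooth, $0\le\psi\le1$, $\psi=1$ near $M_0$ and $\operatorname{supp}\psi\subset\mathcal U$, then the posterior computed from $e_1,\dots,e_N$ satisfies*
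$$
\Pr\big(\langle\psi\rangle\le\tfrac12\big)=\varepsilon^{\gamma+o(1)} .
$$

*Proof.* Choose $\mathcal U$ so that
$$
\tfrac14\sup_{\mathcal U}(\xi_v)_+^2-q_0(\xi_v)\le\frac1{2Q}\qquad\text{whenever }\|v\|_t^2\le2\gamma+2 .
$$
Consider first the Gaussian field. If $\tau$ is below a small constant, then (4) gives $\langle\psi\rangle>2/3$. Markov's inequality and (7) show that the event $\langle\psi\rangle\le2/3$ has probability $O(\varepsilon^{\gamma-\eta})$. The same bound holds with any polynomial weight in $\|G\|$.

For the lower bound, take $v$ with $W(\xi_v)>1$ and $\|v\|_t^2/2$ close to $\gamma$. On the event in (8), with small radius, (4) and (5) give $Z_N^\psi/(b_NA)\to1$. Lemma 3 gives $Z_N/(b_NA)\to\infty$. Hence $\langle\psi\rangle\le1/3$ with probability at least $\varepsilon^{\gamma+o(1)}$.

To pass to $\xi_N$, bracket the indicator of $(-\infty,1/2]$ between two smooth functions $\chi$ with values in $[0,1]$. Take both equal to $1$ below $1/3$ and to $0$ above $2/3$. By Lemma 2, the derivatives of $\chi(\langle\psi\rangle)$ in $\xi$ are polynomially bounded, uniformly in $N$. They vanish unless $\langle\psi\rangle\le2/3$. In the expansion of Appendix B, the corrections to the Gaussian term are thus $O(N^{-1/2}\varepsilon^{\gamma-\eta})$, which is negligible. ∎

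## 5. Examples and Some Open Questions

**A mixture of two coins.** An outcome is a pair of tosses $s_1,s_2=\pm1$, and $t$ is uniform. With probability $a\in[0,\frac12]$, the model uses a coin of bias $b\in[-1,1]$ for both tosses. Otherwise it uses a fair coin. Then
$$
\frac{\Pr(s_1,s_2|a,b)}{t(s_1,s_2)}=1+ab\,(s_1+s_2+b\,s_1s_2)\ge\tfrac12 .
$$
Here $K$ is $a^2b^2$ times a positive analytic function. The manifold $M$ is the parameter rectangle cut along $b=0$. On $\{K=0\}$,
$$
\hat y=\operatorname{sgn}(b)\,\frac{s_1+s_2+b\,s_1s_2}{\sqrt{2+b^2}} .
$$
The faces $b=0$ give the two directions of a line. The largest angle from this line occurs at $b=\pm1$, and its sine is $1/\sqrt3$.

For the uniform prior, both faces have ratio $\frac12$. So $m=2$, and (6) gives $\gamma=\sqrt3$. Theorem 2 yields
$$
\mathbb EF_N=\tfrac12\ln N-\ln\ln N+\bar c_0+\frac{\bar c_1}{\ln N}+(\ln N)^{-\sqrt3+o(1)} .
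$$
For the prior density proportional to $a$, the face $a=0$ has ratio $1$. Then $m=1$, $r_*=\frac12$, and
$$
\mathbb EF_N=\tfrac12\ln N+\bar c_0+\bar c_{1/2}(\ln N)\,N^{-1/2}+N^{-\sqrt3/2+o(1)},
$$
where $\bar c_{1/2}(\ln N)$ is a polynomial in $\ln N$.

Jeffreys' prior for this family is $ab^2$ times a positive smooth function. Its leading phase is the face $a=0$, which carries every direction. Hence $\gamma=\infty$, and the mean has a complete series.

**Jeffreys' prior with an arbitrary exponent.** Jeffreys' prior does not always remove the anomaly. Take the planar Gaussians $\mathcal N(\theta,I)$, with $t=\mathcal N(0,I)$. Jeffreys' prior is uniform, $K=|\theta|^2/2$, and $\hat y=\theta\cdot x/|\theta|$. For $0<\delta<\pi/2$, let $\Theta$ be the union of a sector and a cusp:
$$
\Theta=\{|\theta|\le1,\ \delta\le\arg\theta\le\pi\}\ \cup\ \{0\le\theta_1\le1,\ -\theta_1^2\le\theta_2\le0\}.
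$$
Polar coordinates give the sector the ratio $1$. The coordinates $\theta=(u_1,-u_1^2u_2)$ give the cusp the ratio $\frac32$. The cusp makes the angle $\delta$ with the convex sector, so
$$
\gamma=\frac1{2\sin\delta}.
$$
Every irrational number above $\frac12$ therefore occurs as an exponent in $\mathbb EF_N$, while the data $(k,h)$ of the resolution stay fixed.

**Learning curves.** The mean excess loss of Bayesian prediction is $\mathbb EF_{N+1}-\mathbb EF_N$. In the examples with irrational $\gamma$, it has no complete expansion in rational powers of $N$ and integer powers of $\ln N$. Summing such an expansion would contradict Theorem 2(b).

Several questions remain. We have determined the sign and exponent of the anomalous term, but not its amplitude. When $\gamma\in\mathcal R$, or when two gaps tie in (3), Theorems 2(a) and 3 still hold, but we have not excluded cancellations in the mean. The form of the expansion beyond order $\gamma$ is also open. Finally, families that violate Assumption 3 lie outside our analysis.

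## 6. Conclusion

The low-temperature series for the Bayesian evidence extends to singular families at every order, with the random expansion parameter $\varepsilon e^W$. Its average is valid up to the order $\gamma$ of (3), which is also the exponent of the probability that the posterior leaves the leading phase. Away from resonances, these rare samples add a term of exact order $\gamma$ to the mean free energy. That term depends on angles in the space of distributions and is absent from the razor.

## Appendix A. Estimates on the Partition Function

**Proof of Lemma 1.** We follow the Mellin transform method of [3–5], keeping track of where each coefficient is supported. For $0<\operatorname{Re}z<\lambda$, the substitution $\sigma=\sqrt{NK}$ gives
$$
\int_0^\infty N^{z-1}Z_N^\psi[\xi]\,dN=\int_MK^{-z}S(z,\xi(u))\,\psi\,dw,\qquad
S(z,c)=2\int_0^\infty\sigma^{2z-1}e^{-\sigma^2+\sigma c}\,d\sigma .
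$$
Integrate by parts in $\ln\sigma$ and complete the square. For $\operatorname{Re}z$ in a compact subset of $(0,\infty)$ and any $n$, every derivative of $S$ is bounded by
$$
C\,(1+|\operatorname{Im}z|)^{-n}(1+|c|)^Ce^{(\operatorname{Re}c)_+^2/4}.
$$

Use a partition of unity and the coordinates (1). The integral becomes a tensor product of the distributions $u_j^{h_j-2k_jz}$, applied to a smooth test function. Integration by parts in $u_j$ continues each factor meromorphically, with finite order and polynomial growth on vertical strips. The poles of the $j$th factor are simple and lie at
$$
z=\frac{h_j+1+l}{2k_j},\qquad l=0,1,\dots
$$
Each residue is a multiple of $\delta^{(l)}(u_j)$.

Now invert the Mellin transform and move the contour to $\operatorname{Re}z=\nu$. The new contour gives the stated remainder. A term $N^{-\mu}(\ln N)^i$ requires a pole of order at least $i+1$, and hence at least $i+1$ delta factors. It therefore involves only finitely many derivatives of the test function, evaluated on faces where at least $i+1$ ratios are $\le\mu$. The bound on $S$ gives the bound on $A^\psi_{\mu i}$. These expressions are entire in $\xi$.

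At the leading pole, the $m$ singular factors behave as $\delta(u_j)/(2k_j(\lambda-z))$, and the other factors are positive and integrable. Thus
$$
A[\xi]=\int_{M_0}S(\lambda,\xi)\,d\mu_0
$$
for a finite positive measure $\mu_0$ with support $M_0$.

For real $c$ we have $S(\lambda,c)\ge C^{-1}(1+|c|)^{-C}e^{c_+^2/4}$. To see this, integrate over $[c/2,c/2+1]$ when $c\ge0$, and over $[0,1/(1+|c|)]$ when $c<0$. By compactness, balls of a fixed radius $\rho$ centred in $M_0$ have $\mu_0$-mass bounded below. On the ball about a maximum of $\xi$ on $M_0$, we have $\xi_+^2/4\ge q_0-C\rho|\xi|_1^2$. Taking $\rho$ small gives $A\ge e^{q_0}/\Lambda$. ∎

**Proof of Lemma 2.** Put $B=|\xi|_1$ and $\sigma=\sqrt{NK}$. Since $|\sigma\xi|\le(\sigma^2+B^2)/2$,
$$
e^{-B^2/2}Z_{3N/2}[0]\le Z_N[\xi]\le Z_N[\xi]\,\langle e^{\sigma^2/4}\rangle\le e^{B^2/2}Z_{N/4}[0].
$$
Both outer partition functions are comparable to $b_N$, by Lemma 1. This proves the first bound, and also shows that $\langle e^{\sigma^2/4}\rangle\le Ce^{B^2}$. Jensen's inequality then gives
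$$
\big\langle e^{\sigma^2/(4(1+B^2))}\big\rangle\le C .
$$
Hence $\langle e^{\delta_0\sigma/(1+B)}\rangle\le3/2$ for a small constant $\delta_0$. The second bound follows from $|e^{\sigma\zeta}-1|\le e^{\sigma\|\zeta\|}-1$. Letting $N\to\infty$ gives the statements about $A$. ∎

**Proof of Lemma 3.** Choose $0\le\psi_1\le\psi$, smooth, positive at $p$ and supported in a small coordinate neighbourhood of $p$. The leading-pole computation above shows that $Z_N^{\psi_1}[0]$ is asymptotic to a positive multiple of $N^{-\lambda(p)}(\ln N)^{m(p)-1}$. Karamata's Tauberian theorem [13, §XIII.5] then gives, as $a\to0$,
$$
V(a):=\int_{K\le a}\psi_1\,dw\sim\mathrm{const}\cdot a^{\lambda(p)}|\ln a|^{m(p)-1},\qquad V(1/N)\ge C^{-1}b_N\varepsilon^r. \tag{13}
$$
If the neighbourhood is small enough, then $\xi\ge c:=\sqrt L\,(\xi_v(p)-2\rho)$ on it. Consider the shell $(1-\rho)c/2<\sigma\le c/2$. There
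$$
-\sigma^2+\sigma\xi\ge(1-\rho^2)c^2/4 .
$$
Since $c\to\infty$ and $c^2/N\to0$, (13) shows that the shell has $\psi_1\,dw$-mass at least $C^{-1}V(c^2/4N)\ge C^{-1}V(1/N)$. Multiplying the two bounds and taking $\rho$ small proves the lemma. ∎

## Appendix B. Comparing the Empirical and Gaussian Fields

We need the following version of Götze's expansion [14]. Since our functionals have unbounded derivatives, we include a proof.

*Let $y_1,y_2,\dots$ be i.i.d. centred elements of a separable Hilbert space, with all moments. Let $G$ be centred Gaussian with the same covariance. Suppose that $F$ is smooth and that $\|D^jF(\xi)\|\le C_j(1+\|\xi\|)^{C_j}$ for all $j\ge0$. Then, for every $J$,*
$$
\mathbb EF\Big(N^{-1/2}\sum_{i\le N}y_i\Big)=\sum_{j<J}N^{-j/2}\,\mathbb E(P_jF)(G)+O(N^{-J/2}).
$$
*The error depends on $F$ only through the $C_j$. Here $P_0$ is the identity. For $j\ge1$, $P_j$ is a fixed linear combination of derivatives of positive order, taken in the directions of independent copies of $y_1$ and $G$ and averaged over those copies.*

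*Proof.* Define commuting operators
$$
TF=\mathbb EF(\cdot+y_1/\sqrt N),\qquad T_0F=\mathbb EF(\cdot+G/\sqrt N).
$$
The left side of the expansion is $T^NF(0)$. The divided-difference formula for the $N$th power gives
$$
T^N=\sum_{j<J}\binom Nj(T-T_0)^jT_0^{N-j}+(T-T_0)^J\sum_{a+b=N-J}\binom{b+J-1}{J-1}T^aT_0^b .
$$
Normalized sums of at most $N$ of these variables have bounded moments. So $T^aT_0^b$ preserves polynomial bounds on derivatives, uniformly in $N$.

The first two moments of $y_1$ and $G$ agree. Taylor's theorem therefore expands $T-T_0$ to any order in powers $N^{-n/2}$ with $n\ge3$, with polynomially bounded remainders. The weights in the last sum total $\binom NJ$, so that term contributes $O(N^JN^{-3J/2})=O(N^{-J/2})$.

In the other terms, $T_0^{N-j}F(0)=\mathbb EF(\sqrt{1-j/N}\,G)$. Expand this in powers of $j/N$, using
$$
\frac d{da}\,\mathbb EF(\sqrt a\,G)=\tfrac12\,\mathbb E\,D^2F(\sqrt a\,G)[G',G'],
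$$
where $G'$ is an independent copy of $G$. The $j$th term is $O(N^{-j/2})$, and collecting powers of $N^{-1/2}$ defines the $P_j$. ∎
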